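# A Short Proof that Truthful VCG-based Mechanisms are Maximal in Their Range

Claude

*Autonomous unpublished manuscript*

## Abstract

VCG payments can be attached to any outcome algorithm, optimal or not. Nisan and Ronen (2007) proved that in a combinatorial auction the resulting mechanism is truthful only if, ties aside, the algorithm exactly maximizes the welfare over its own range. We give a short proof of this theorem. It consists of one extremal choice and one walk along a line segment, and it constructs no special valuations. The only property of the type spaces that it uses is convexity. The theorem therefore also holds for bounded valuations, a case that Nisan and Ronen left open.

## 1. Introduction

A mechanism chooses an outcome for agents whose valuations it cannot observe, and uses payments to make honest reports worth their while. When the aim is to maximize the total welfare, the standard payments are those of Vickrey (1961), Clarke (1971) and Groves (1973). They presuppose that an optimal outcome is computed, which in a combinatorial auction is intractable. One can keep the payment formula and run a faster algorithm instead. Such a mechanism is called *VCG-based*, and the question is when it remains truthful.

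### 1.1 Truthful VCG-based Mechanisms are Maximal in Their Range

One safe way to speed up the algorithm is to fix a smaller set of outcomes in advance and optimize exactly over it. The main theorem of Nisan and Ronen (2007, Theorem 3.2) says that for combinatorial auctions this is essentially the only way. We prove it in the following more general form.

**Theorem:** Suppose that there are finitely many outcomes and that each agent's type space is convex. On type vectors without ties, the algorithm of a truthful VCG-based mechanism maximizes the welfare over the outcomes it produces on such vectors.

We also derive the consequences that Nisan and Ronen draw for auctions, including the following one. An auction is *reasonable* if it gives every item wanted by exactly one agent to that agent.

**Theorem:** A truthful and reasonable VCG-based mechanism for combinatorial auctions is optimal.

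Their results on cost minimization and on second chance mechanisms are separate from this characterization and are not treated here.

### 1.2 The Extremal Argument

Truthfulness compares outcomes only at type vectors that differ in one agent. The difficulty is to compare a vector $v$, at which an outcome $y$ ought to be chosen, with an unrelated vector $w$ at which $y$ is chosen.

The original proof builds a third vector $z$, in which every agent puts a huge value on its share of $y$. One induction, which uses free disposal, carries $y$ from $w$ to $z$. A second shows that $y$ is the best outcome in the range at every hybrid of $v$ and $z$. A third carries $y$ from $z$ to $v$. Throughout, $z$ is perturbed to avoid ties.

We dispense with $z$ by choosing $w$ well. Among the tie-free vectors at which $y$ is chosen, we take one at which $y$ beats as many outcomes in the range as possible. Then we walk from $w$ to $v$ in small steps, one agent at a time. Every outcome that $y$ beats at $w$ stays beaten along the way. By the choice of $w$, no further outcome becomes beaten while $y$ is still chosen. But truthfulness lets $y$ be replaced only by an outcome that was beaten one step earlier and is beaten no longer. So $y$ is never replaced.

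Several ingredients come from earlier work. Inequality (1) below, the device of changing one agent at a time, and the continuity argument of Corollary 3.4 are due to Nisan and Ronen. Dobzinski and Nisan (2011) carry their characterization over to submodular bidders in order to prove lower bounds. Passing from local to global incentive constraints along a line segment is a known technique for a single agent (Carroll, 2012; Kartik & Kleiner, 2024). Sato (2013) uses paths on which no comparison is reversed twice for the same purpose, and Saks and Yu (2005) prove a related local-to-global theorem on convex domains. We have not seen the extremal argument applied to VCG-based mechanisms, nor the theorem stated for all convex type spaces. The proofs below rely on no outside result.

## 2. Preliminaries

This section fixes the model, which is that of Nisan and Ronen, and expresses truthfulness as a single inequality.

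### 2.1 Mechanism Design Problems

**Definition 1 (convex problem)** A *mechanism design problem* has a finite set $O$ of outputs and $n$ agents. Agent $i$ has a private *type* $v^i:O\to\mathbb R$ from a *type space* $V^i\subseteq\mathbb R^O$. The set of type vectors is $V=\prod_i V^i$, and the *welfare* of an output $o$ at $v\in V$ is $g(v,o)=\sum_i v^i(o)$. The problem is *convex* if every $V^i$ is convex.

**Definition 2 (truthful mechanism)** A *mechanism* consists of an output algorithm $k:V\to O$ and payments $p^i:V\to\mathbb R$. When the declarations are $w$, an agent of type $v^i$ has utility $v^i(k(w))+p^i(w)$. The mechanism is *truthful* if declaring $w^i=v^i$ always maximizes this utility, whatever the declarations $w^{-i}$ of the others.

**Notation:** Two type vectors are *neighbors* if they differ in the type of at most one agent. Distances are measured by $\|v\|=\max_{i,o}|v^i(o)|$.

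### 2.2 VCG-based Mechanisms

**Definition 3 (VCG-based mechanism)** A mechanism is *VCG-based* if, for some functions $h^i$,
$$p^i(w)=\sum_{j\ne i}w^j(k(w))+h^i(w^{-i}).$$

**Lemma 2.1** *A VCG-based mechanism is truthful if and only if*
$$g(u,k(u))\ \ge\ g(u,k(u'))\qquad\text{for all neighbors }u,u'. \tag{1}$$

**Proof:** Let $u$ and $u'$ agree outside agent $i$. Suppose that $i$ has type $u^i$ and the others declare $u^{-i}$. Its utility is $g(u,k(u))+h^i(u^{-i})$ if it tells the truth, and $g(u,k(u'))+h^i(u^{-i})$ if it declares $u'^i$. ∎

### 2.3 Example: Combinatorial Auctions

Here an output is an allocation $(s^1,\dots,s^n)$ of disjoint subsets of a finite set $S$ of items. It makes no difference below whether items may be left unsold. An agent's value depends only on its own bundle, is zero on the empty bundle, and does not decrease when items are added (*free disposal*).

These conditions are linear equations and inequalities, so the problem is convex. It remains convex if the valuations are required to be bounded by a constant, additive, submodular or subadditive.

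## 3. Limitations of Truthful VCG-based Mechanisms

Section 3.1 proves the characterization. Section 3.2 derives its consequences.

### 3.1 Truthful VCG-based Mechanisms for Convex Problems

**Definition 4 (maximal in its range)** An algorithm $k$ is *maximal in its range at* $V'\subseteq V$ if, for every $v\in V'$, the output $k(v)$ maximizes $g(v,\cdot)$ over $k(V')$. When $V'=V$ we say simply that $k$ is *maximal in its range*.

**Notation:** A type vector $v$ is *tie-free* if $g(v,x)\ne g(v,x')$ for all outputs $x\ne x'$. We write $\tilde V$ for the set of tie-free vectors and $\mathcal R$ for $k(\tilde V)$.

An algorithm that is maximal in its range satisfies (1), so it gives a truthful mechanism. The main theorem is the converse, up to ties.

**Theorem 3.1** *In a convex problem, and in particular in a combinatorial auction, the output algorithm of a truthful VCG-based mechanism is maximal in its range at $\tilde V$.*

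**Proof:** Fix $v\in\tilde V$ and let $y$ maximize $g(v,\cdot)$ over $\mathcal R$. We show that $k(v)=y$. For $u\in V$, let
$$B(u)=\{x\in\mathcal R:\ g(u,x)<g(u,y)\}$$
be the set of outputs in $\mathcal R$ that $y$ beats at $u$. Since $y\in\mathcal R$, there are vectors $w\in\tilde V$ with $k(w)=y$. Choose one for which $|B(w)|$ is largest, and put
$$C=\{u\in V:\ B(u)\supseteq B(w)\}.$$
This set contains $w$. It also contains $v$, because $B(v)=\mathcal R\setminus\{y\}$.

**Claim 3.2** *If $u,u'\in C\cap\tilde V$ are neighbors and $k(u)=y$, then $k(u')=y$.*

**Proof:** Suppose that $x=k(u')\ne y$. Then $x\in\mathcal R$. By (1) we have $g(u,x)\le g(u,y)$, and $u$ is tie-free, so $x\in B(u)$. Since $B(u)\supseteq B(w)$, the choice of $w$ gives $B(u)=B(w)\subseteq B(u')$. Hence $g(u',x)<g(u',y)$. This contradicts (1) with $u$ and $u'$ exchanged. ∎

**Claim 3.3** *There is a finite sequence from $w$ to $v$ in $C\cap\tilde V$ in which consecutive vectors are neighbors.*

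**Proof:** Within $V$, the set $C$ is defined by finitely many strict linear inequalities. They hold at $w$ and at $v$, hence on the segment between them, and hence, by compactness, within some distance $\varepsilon>0$ of this segment.

Fix $N\ge2$ with $\|v-w\|/N<\varepsilon$. Take $t=(t_1,\dots,t_{N-1})$ near $(\frac1N,\dots,\frac{N-1}N)$, set $t_0=0$ and $t_N=1$, and let $q_r=(1-t_r)w+t_rv$. Walk from each $q_r$ to $q_{r+1}$ by updating one agent at a time:
$$u_{r,j}=(q_{r+1}^1,\dots,q_{r+1}^j,\ q_r^{j+1},\dots,q_r^n),\qquad 0\le r<N,\quad 0\le j\le n.$$
Each $u_{r,j}$ lies in $V$ by convexity. It is within $\varepsilon$ of $q_r$, so it lies in $C$.

It remains to avoid ties. For outputs $x\ne x'$, the difference $g(u_{r,j},x)-g(u_{r,j},x')$ is an affine function of $t\in\mathbb R^{N-1}$. It is not identically zero: if $r<N-1$ then $u_{r,j}=w$ at $t=(0,\dots,0)$, and if $r=N-1$ then $u_{r,j}=v$ at $t=(1,\dots,1)$. So the values of $t$ that produce a tie lie in finitely many hyperplanes, and we choose $t$ outside them. ∎

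Since $k(w)=y$, applying Claim 3.2 along this sequence gives $k(v)=y$. This proves Theorem 3.1. ∎

**Remarks** The theorem becomes false if $\tilde V$ is replaced by $V$. With two agents and two items, give both items to an agent who values the pair most, but give one item to each agent when both declare the zero valuation. Free disposal implies (1). Yet the split allocation is in the range, and it is rejected even when each agent has positive value for its own item in the split and no use for the other.

Convexity was used only in Claim 3.3. Nisan and Ronen remark that their theorem extends to discrete type spaces that contain a suitable vector $z$. The argument above covers this case as well. If $z^i-w^i$ and $z^i-v^i$ both attain their maximum at $y$, then switching agent $i$ to $z^i$ lowers none of the margins $g(\cdot,y)-g(\cdot,x)$. The hybrids leading from $w$ to $z$ and from $z$ to $v$ therefore lie in $C$, even after a small perturbation of $z$. When they are tie-free, they replace Claim 3.3.

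### 3.2 Consequences for Combinatorial Auctions

We first pass from tie-free vectors to all vectors. Every combinatorial auction has a tie-free vector: take additive valuations in which the $n|S|$ item values are distinct powers of two, scaled down if the valuations are bounded.

**Corollary 3.4** *Consider a truthful VCG-based mechanism for a convex problem with $\tilde V\ne\emptyset$. Then*
$$g(v,k(v))=\max_{x\in\mathcal R}g(v,x)\qquad\text{for every }v\in V.$$
*In particular, $k$ always obtains the same welfare as an algorithm that is maximal in its range.*

**Proof:** Let $W(u)=g(u,k(u))$. For neighbors $u,u'$, inequality (1) gives
$$W(u)\ge g(u,k(u'))\ge W(u')-\|u-u'\|.$$
Changing one agent at a time, we get $|W(u)-W(u')|\le n\|u-u'\|$ for all $u,u'\in V$. So both sides of the claimed identity are continuous in $v$. They agree on $\tilde V$ by Theorem 3.1. Finally, $\tilde V$ is dense in $V$, because on a segment that starts at a tie-free vector each pair of outputs ties at most once.

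For the last statement, take any algorithm that maximizes the welfare over $\mathcal R$. ∎

**Definition 5 (reasonable mechanism)** An agent *alone wants* an item if adding the item to any bundle that lacks it strictly raises this agent's value and leaves every other agent's value unchanged. A mechanism for combinatorial auctions is *reasonable* if an agent who alone wants an item always receives it.

**Theorem 3.5** *A truthful and reasonable VCG-based mechanism for combinatorial auctions is optimal.*

**Proof:** Let $s$ be an allocation of all the items, and define $v^i(T)=|T\cap s^i|$. Agent $i$ alone wants each item of $s^i$, so $k(v)=s$. No other allocation attains the welfare $|S|$ at $v$, so Corollary 3.4 gives $s\in\mathcal R$.

By free disposal, every type vector has an optimal allocation that hands out all the items. All such allocations lie in $\mathcal R$, so Corollary 3.4 shows that $k$ is optimal. ∎

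The weighted version of the characterization needs no new argument. Let $a_0:O\to\mathbb R$ and $a_1,\dots,a_n>0$, and put $g_a(v,o)=a_0(o)+\sum_i a_iv^i(o)$. An *affine-based* mechanism pays
$$p^i(w)=\frac1{a_i}\Big(a_0(k(w))+\sum_{j\ne i}a_jw^j(k(w))+h^i(w^{-i})\Big).$$
(The term $a_0$ is absent from the payment displayed by Nisan and Ronen, but their utility formula, Lemma 2.2 in their paper, requires it.)

**Theorem 3.6** *In a convex problem, the output algorithm of a truthful affine-based mechanism is maximal in its range at $\tilde V$, where both maximality and ties refer to $g_a$.*

**Proof:** The utility of an agent of type $v^i$ is $\big(g_a((v^i,w^{-i}),k(w))+h^i(w^{-i})\big)/a_i$, so truthfulness gives (1) for $g_a$. Multiply the types of agent $i$ by $a_i$, and add an agent whose only type is $a_0$. The new problem is convex, its welfare is $g_a$, and $k$ satisfies (1) in it. Lemma 2.1 and Theorem 3.1 now apply. ∎

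## 4. Conclusion and Future Research

The characterization of truthful VCG-based mechanisms rests on two facts: there are finitely many outputs, and the type spaces are convex. Items, free disposal and very large bids play no part in its proof. In particular, Theorem 3.1 and Corollary 3.4 hold for bounded valuations, which answers a question of Nisan and Ronen.

They also ask about randomized algorithms and Bayesian mechanisms. The argument here does not settle these cases. A randomized algorithm may use infinitely many lotteries, and then the extremal vector $w$ is no longer supplied by counting.
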